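# Hankel determinants and Roth's theorem modulo large primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roth's theorem fails in positive characteristic, so the Hankel determinants of an algebraic power series over $\mathbb F_p$ can vanish on very long intervals. We locate this failure for the reductions of a fixed diagonal of a rational function over $\mathbb Q$. Diagonals include all algebraic series and all generating functions of binomial sums. We prove that the inequalities of Roth and Schmidt hold modulo every large prime $p$, with the optimal exponent, in every degree that is not within a bounded factor of a power of $p$. This factor does not depend on $p$, and the exception cannot be removed.

As an application, long runs of vanishing Hankel determinants occur only near the powers of $p$, unless the reduction is rational. Moreover, the irrationality exponents of the reductions are bounded uniformly in $p$, although their algebraic degrees need not be.

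*Key words.* Hankel determinant, Hankel continued fraction, diagonal, automatic sequence, Roth's theorem, irrationality exponent.

## 1. Introduction

Let $f=a_0+a_1x+a_2x^2+\cdots$ be a power series over a field, and write $\operatorname{ord}f$ for its order at $x=0$. Its Hankel determinants are $H_0(f)=1$ and
$$H_n(f)=\det(a_{i+j})_{0\le i,j<n}\qquad(n\ge1).$$
Let $0=s_0<s_1<s_2<\cdots$ be the indices $n$ with $H_n(f)\ne0$. By Kronecker's theorem, this list is finite exactly when $f$ is rational. Otherwise the *irrationality exponent* of $f$ is
$$\mu(f)=1+\limsup_{j\to\infty}s_{j+1}/s_j. \tag{1.1}$$
Roth's bound $\mu(f)=2$ thus says that the runs of vanishing Hankel determinants are short compared with their position.

Han [Ha16] introduced the Hankel continued fraction and used it to prove the ultimate periodicity of the Hankel determinants of quadratic series over $\mathbb F_p$. Reduction to a quadratic series modulo a suitable prime has since given many non-vanishing theorems and irrationality exponents; see [BHWY] and, recently, [NM26, NS26].

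In higher degree the picture changes. In characteristic zero, the inequalities of Roth and Schmidt hold for solutions of linear differential equations. This is Kolchin's problem, solved by D. and G. Chudnovsky [CC83] and by Osgood [Os85]. In characteristic $p$, Mahler [Ma49] showed that the exponent of an algebraic series can equal its degree. The known upper bounds depend on the degree [Ma49, LM96], on deformation data of an associated curve [KTV], or on an automaton generating the series [Fi13].

We study all the reductions of one series at the same time. If $R=\sum c_{n_1,\dots,n_s}x_1^{n_1}\cdots x_s^{n_s}$ is a rational function over $\mathbb Q$ which is regular at the origin, the series
$$\operatorname{Diag}R=\sum_{n\ge0}c_{n,\dots,n}x^n$$
is called a *diagonal*. Algebraic series in $\mathbb Q[[x]]$ are diagonals [Fu67]. So are the generating functions of multiple binomial sums, such as the Apéry numbers [BLS].

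A diagonal $F$ has a reduction $\overline F\in\mathbb F_p[[x]]$ for every large prime $p$. This reduction is algebraic [Fu67], so its coefficients form an automatic sequence. Its degree, however, can grow like an arbitrarily large power of $p$ [AB13]. In that case the bounds in terms of the degree give nothing uniform in $p$. Our main result is the following.

**Theorem 1.1.** *Let $F_1,\dots,F_m$ be diagonals and let $\varepsilon>0$. There is an integer $C$ with the following property. Let $p\ge C$ be a prime, let $q\in\{1,p,p^2,\dots\}$, and let $n$ be an integer with*
$$Cq\le n\le pq/C. \tag{1.2}$$
*If $A_1,\dots,A_m\in\mathbb F_p[x]$ have degree at most $n$ and $A_1\overline F_1+\cdots+A_m\overline F_m\ne0$, then*
$$\operatorname{ord}\,(A_1\overline F_1+\cdots+A_m\overline F_m)\le(m+\varepsilon)n. \tag{1.3}$$

When the $\overline F_i$ are linearly independent over $\mathbb F_p(x)$, a count of coefficients shows that the exponent $m$ is optimal. The degrees excluded by (1.2) have logarithmic density $O(1/\log p)$. The case of the pair $(1,F)$ has the following consequences.

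**Theorem 1.2.** *Let $F$ be a diagonal and let $\varepsilon>0$. There is an integer $C$ such that, for every prime $p\ge C$ for which $\overline F$ is not rational, and every $n$ satisfying (1.2) for some power $q$ of $p$, we have*
$$H_h(F)\not\equiv0\pmod p\qquad\text{for some } h\in[n,(1+\varepsilon)n].$$

**Corollary 1.3.** *Let $F$ be a diagonal. There is a constant $C_1$, and for each $\varepsilon>0$ a constant $C_2$, such that the following statements hold for all large primes $p$ for which $\overline F$ is not rational.*

(i) *Every interval $[n,C_1n]$ with $n\ge1$ contains an index $h$ with $H_h(F)\not\equiv0\pmod p$. In particular, $\mu(\overline F)\le C_1+1$.*

(ii) *For $X\ge1$, the series $\overline F$ has at most $C_2(1+\log X/\log p)$ indices $s_j\le X$ with $s_{j+1}>(1+\varepsilon)s_j$.*

Long runs do occur near every power of $p$. Hence a restriction such as (1.2) is necessary, and the bound in (ii) has the right order.

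**Proposition 1.4.** *Let $d\ge3$ and $F=\sum_{n\ge0}\frac{(dn)!}{n!^d}x^n$. For every prime $p>d$, the series $\overline F$ is not rational, and for every power $q$ of $p$,*
$$H_h(F)\equiv0\pmod p\qquad\text{whenever}\quad q/d+1\le h\le(q+1)/2.$$

These are results about large primes. The constant $C$ is not made effective, and near the powers of $p$ we obtain only a linear bound. In particular, we do not determine the value of $\mu(\overline F)$.

The proof of Theorem 1.1 uses the graded Padé approximants of G. Chudnovsky [Ch84], which Fischler and Rivoal [FR23] developed for values of $E$-functions. We construct them in the variable $y=x^q$ and evaluate them at a point supplied by the classical Cartier decomposition of diagonals. Their non-degeneracy rests on a version modulo $p$ of the bounded-degree step in Shidlovskii's lemma [Sh89].

The facts about diagonals are recalled in Section 2, and the passage from large primes to characteristic zero is set up in Section 3. Theorem 1.1 is proved in Section 4, and the other three statements in Section 5.

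## 2. Diagonals modulo $p$

Let $\Bbbk$ be an algebraically closed field of characteristic zero. We call a finite-dimensional differential module $(\mathcal E,D)$ over $\Bbbk(y)$ *admissible* if it is regular singular, with rational exponents, at every point of $\mathbb P^1(\Bbbk)$. Admissibility is preserved by subquotients, duals, direct sums, tensor products and extension of $\Bbbk$. We use it only through the following local consequence.

(∗) *Let $z$ be a local parameter at a point of $\mathbb P^1(\Bbbk)$. If a nonzero vector $\pi\in\mathcal E\otimes\Bbbk((z))$ satisfies $D\pi=\lambda\pi$, then the residue of $\lambda\,dy$ at that point is rational.*

The next lemma collects known facts. It is all that the proof needs to know about diagonals.

**Lemma 2.1.** *Let $F_1,\dots,F_m$ be nonzero diagonals. There are an integer $N\ge1$, a column $e=(e_1,\dots,e_r)^{\mathsf T}$ of series in $\mathbb Z[1/N][[x]]$, a nonzero polynomial $w\in\mathbb Z[x]$ and a constant $c$ with the following properties.*

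(i) *The $e_j$ are linearly independent over $\mathbb Q(x)$, and $e'=\Gamma e$ for a matrix $\Gamma$ over $\mathbb Q(x)$ which defines an admissible module.*

(ii) *For every large prime $p$ and every $q\in\{1,p,p^2,\dots\}$, there are polynomials $\alpha_{ij}\in\mathbb F_p[x]$ of degree at most $cq$ such that*
$$w(x^q)\,\overline F_i(x)=\sum_{j=1}^r\alpha_{ij}(x)\,\overline e_j(x^q)\qquad(1\le i\le m). \tag{2.1}$$

*Proof.* The substitution $x_s\mapsto x_sx_{s+1}$ adds a variable without changing the diagonal. We may therefore write $F_i=\operatorname{Diag}(P_i/Q)$ with the same variables and a common denominator satisfying $Q(0)=1$. Let $d$ bound the total degrees of $Q$ and of the $P_i$. Let $g_1,\dots,g_b$ be the diagonals of the fractions $M/Q$, where $M$ is a monomial of degree at most $d$.

Each $g_\nu$ satisfies a linear differential equation [Li88] and is a $G$-function. By the theorems of Chudnovsky and Katz, the minimal equation of a $G$-function is regular singular with rational exponents at every point (see [An89, DGS]). Hence the $g_\nu$ and their derivatives span an admissible module over $\mathbb Q(x)$. Choose a basis $e$ among these series. Then choose $N$ and $w$ so that all coefficients lie in $\mathbb Z[1/N]$ and $wg_\nu\in\sum_j\mathbb Z[1/N][x]\,e_j$ for all $\nu$. This gives (i).

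Write $\mathbf x=(x_1,\dots,x_s)$. Modulo $p$ we have $Q^q=Q(\mathbf x^q)$. We also have
$$P_iQ^{q-1}=\sum_{\mathbf u\in[0,q)^s}\mathbf x^{\mathbf u}P_{i,\mathbf u}(\mathbf x^q),\qquad\deg P_{i,\mathbf u}\le d.$$
After division by $Q(\mathbf x^q)$, only the terms with $\mathbf u=(l,\dots,l)$ contribute to the diagonal. Thus $\overline F_i$ is an $\mathbb F_p$-linear combination of the series $x^l\,\overline g_\nu(x^q)$ with $0\le l<q$. Multiplication by $w(x^q)$ gives (2.1). ∎

Since the $e_j$ have rational coefficients, they remain linearly independent over $\Bbbk(x)$ for every field $\Bbbk$ of characteristic zero.

## 3. Passage to characteristic zero

Fix an infinite set of primes, a nonprincipal ultrafilter on it, and a power $q=q_p$ of each of these primes. We say that a statement holds *for most $p$* if it holds on a member of the ultrafilter. In Sections 3 and 4, all assertions about $p$ are meant in this sense, and implied constants do not depend on $p$. Form the ultraproducts
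$$\Bbbk=\prod_p\overline{\mathbb F}_p\Big/\!\sim\,,\qquad\mathbb K=\prod_p\overline{\mathbb F}_p(x)\Big/\!\sim.$$
Both are fields of characteristic zero, and $\Bbbk$ is algebraically closed. We use two conventions.

1. An element of $\Bbbk(y)$ is represented by a family of rational functions of bounded degree in $\overline{\mathbb F}_p(y)$. Hence a matrix, subspace or differential module over $\Bbbk(y)$ has a component for most $p$, denoted by a subscript $p$. Any finite list of identities between such objects holds for their components.

2. A family of series in $\overline{\mathbb F}_p((y))$ whose orders are bounded below has a coefficientwise *limit* in $\Bbbk((y))$. Limits commute with sums, products and derivatives. The limit is nonzero exactly when the orders are also bounded above.

We embed $\Bbbk(y)$ in $\mathbb K$ by sending $y$ to the family $(x^{q})_p$.

**Lemma 3.1.** *The field $\Bbbk(y)$ is algebraically closed in $\mathbb K$.*

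*Proof.* Let $\beta=(\beta_p)$ be a nonzero root of a polynomial of degree $d$ with coefficients in $\Bbbk[y]$. Then $\beta_p$ has degree at most $d<p$ over $\overline{\mathbb F}_p(y)$, where $y=x^q$. The extension $\overline{\mathbb F}_p(x)/\overline{\mathbb F}_p(y)$ is purely inseparable, so $\beta_p\in\overline{\mathbb F}_p(y)$. The numerator and the denominator of $\beta_p$ divide the extreme nonzero coefficients of its equation. Their degrees are therefore bounded, and $\beta\in\Bbbk(y)$. ∎

The next lemma is the source of the upper bound in (1.2).

**Lemma 3.2.** *Let $\mathcal E=\Bbbk(y)^\rho$ be an admissible module with derivation $D$. For each $p$, let $v_p\in\overline{\mathbb F}_p[y]^\rho$ be a nonzero vector of degree $o(p)$. Then there is a $D$-stable subspace $\mathcal S\subset\mathcal E$ such that $\mathcal S_p$ is spanned by*
$$v_p,\ Dv_p,\ \dots,\ D^{\rho-1}v_p. \tag{3.1}$$

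*Proof.* The span of the vectors (3.1) is $D$-stable, and its dimension $\sigma$ is the same for most $p$. Let $\pi_p\in\bigwedge^\sigma\mathcal E_p$ be its Plücker vector, normalized to have coprime polynomial coordinates, and let $h_p$ be its degree. It suffices to show that $h_p$ is bounded, for then $(\pi_p)$ defines the required subspace over $\Bbbk(y)$.

Let $w_0\in\Bbbk[y]$ be a common denominator for the matrix of $D$. The vectors $(w_0D)^jv_p$, for $j<\rho$, have the same span as (3.1). They have polynomial coordinates of degree $o(p)$. Hence $h_p=o(p)$.

By stability, $D\pi_p=\lambda_p\pi_p$ for a rational function $\lambda_p$. Since the coordinates of $\pi_p$ are coprime, $w_0\lambda_p$ is a polynomial. A comparison of degrees shows that its degree is bounded. Thus $(\lambda_p)$ defines an element $\lambda\in\Bbbk(y)$.

Let $a=(a_p)\in\Bbbk$. We have $\pi_p(a_p)\ne0$, so the expansions $\pi_p(a_p+z)$ have a nonzero limit $\pi$, and $D\pi=\lambda\pi$. By (∗), applied to $\bigwedge^\sigma\mathcal E$, the residue of $\lambda\,dy$ at $a$ is rational. By the residue theorem, its residue at infinity is rational too.

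Let $h\in\Bbbk$ be the class of the family $(h_p\bmod p)$. The expansions of $y^{-h_p}\pi_p$ in $z=1/y$ have a nonzero limit $\pi$, and $D\pi=(\lambda-h/y)\pi$. By (∗), the residue of $(\lambda-h/y)\,dy$ at infinity is rational. Consequently $h\in\mathbb Q$.

Write $h=b/b'$ with integers $b$ and $b'\ge1$. Then $b'h_p\equiv b\pmod p$. As $h_p=o(p)$, this congruence is an equality, so $h_p$ is bounded. ∎

## 4. The approximation

This section is devoted to the proof of Theorem 1.1. We discard the $F_i$ that are zero and apply Lemma 2.1. Note that $\operatorname{ord}\overline F_i=\operatorname{ord}F_i$ for large $p$.

Suppose that the theorem fails for some $\varepsilon$. Then there is an infinite set of primes $p$, each with a power $q$, an integer $n$ and polynomials $A_i$ of degree at most $n$, such that
$$n/q\to\infty,\qquad n/q=o(p),\qquad(m+\varepsilon)n<\operatorname{ord}\sum_iA_i\overline F_i<\infty. \tag{4.1}$$
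We use the notation of Section 3 for this set of primes. Let $\alpha=(\alpha_{ij})$ be the $m\times r$ matrix in (2.1).

**Step 1 [Reduction to full rank].** After renumbering, the first $m'$ rows of $\alpha$ form a basis of its row space for most $p$. By Cramer's rule and (2.1), there is a nonzero polynomial $\delta$ of degree $O(q)$ such that each $\delta\overline F_i$ is a combination of $\overline F_1,\dots,\overline F_{m'}$ with polynomial coefficients of degree $O(q)$.

Multiplying the linear form in (4.1) by $\delta$, we obtain a nonzero form in $\overline F_1,\dots,\overline F_{m'}$. Its order has not decreased, and its coefficients have degree at most $n+O(q)=(1+o(1))n$. We replace $m$ by $m'$, $\varepsilon$ by $\varepsilon/2$, and $n$ by this new bound. Then (4.1) still holds, and
$$\operatorname{rank}\alpha=m. \tag{4.2}$$
We have $m\ge2$, because $\operatorname{ord}(A_1\overline F_1)\le n+O(1)$ when $A_1\ne0$. From now on we also regard $A_i$ and $\alpha_{ij}$ as elements of $\mathbb K$.

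**Step 2 [A differential ring].** Let $a=(a_{ij})$ be an $m\times r$ matrix of indeterminates. Extend $d/dy$ to a derivation $D$ of $\Bbbk((y))[a]$ by setting $Da=-a\,\Gamma(y)$. Then
$$f_i=\sum_{j=1}^ra_{ij}\,e_j(y)\qquad\text{satisfies}\qquad Df_i=0.$$
The subring $\mathcal P=\Bbbk(y)[a]$ is stable under $D$. Define ring homomorphisms
$$\operatorname{ev}:\mathcal P\to\mathbb K,\qquad y\mapsto x^q,\quad a\mapsto\alpha,$$
and
$$\tau:\mathcal P\to\mathbb K[[u]],\qquad\tau(R)=\sum_{j\ge0}\operatorname{ev}(D^jR)\,\frac{u^j}{j!}.$$
The kernel of $\tau$ is a $D$-stable prime ideal contained in the kernel of $\operatorname{ev}$. So $\mathcal R=\mathcal P/\ker\tau$ is an integral domain on which $D$, $\operatorname{ev}$ and $\tau$ are defined. We claim that
$$\widehat{\mathcal R}=\mathcal R\otimes_{\Bbbk(y)}\Bbbk((y))\quad\text{is an integral domain}. \tag{4.3}$$

Indeed, let $\beta\in\operatorname{Frac}\mathcal R$ be algebraic over $\Bbbk(y)$, with monic minimal polynomial $\Phi$. Its image $\tau(\beta)\in\mathbb K((u))$ is integral over $\mathbb K[[u]]$, and hence lies in $\mathbb K[[u]]$. The constant term of $\tau(\beta)$ is a root of $\Phi$ in $\mathbb K$. By Lemma 3.1, $\Phi$ has degree one. Thus $\Bbbk(y)$ is algebraically closed in $\operatorname{Frac}\mathcal R$. In characteristic zero such an extension is regular, and (4.3) follows.

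**Step 3 [The auxiliary vector].** Choose $\eta>0$ so small that the number $\theta=1-1/m+2\eta$ satisfies
$$\theta+\frac1{m+\varepsilon}<1. \tag{4.4}$$
Let $\mathcal R_\ell\subset\mathcal R$ be the image of the polynomials of degree at most $\ell$ in $a$, and let $\rho_\ell$ be its dimension over $\Bbbk(y)$. The module $\mathcal R_\ell$ is admissible: it is a quotient of a sum of symmetric powers of the module spanned by the $a_{ij}$, which consists of $m$ copies of the dual of the module in Lemma 2.1. Since $1\le\rho_\ell\le(\ell+1)^{mr}$, we can fix $\ell$ with
$$\rho_{\ell+1}\le(1+\eta)\rho_\ell.$$

Choose bases of $\mathcal R_\ell$ and $\mathcal R_{\ell+1}$ consisting of monomials in $a$. Degrees and orders of vectors will refer to coordinates in these bases. Put $\mathcal E=\mathcal R_\ell^m$ and $\rho=m\rho_\ell$, and define the $\Bbbk((y))$-linear map
$$\Psi:\mathcal E\otimes\Bbbk((y))\to\mathcal R_{\ell+1}^{m-1}\otimes\Bbbk((y)),\qquad\Psi(X_1,\dots,X_m)=(f_1X_i-f_iX_1)_{2\le i\le m}.$$

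We need the counterpart of $\Psi$ modulo $p$. The derivations of $\mathcal R_\ell$ and $\mathcal R_{\ell+1}$, and the multiplications $U_{ij}:\mathcal R_\ell\to\mathcal R_{\ell+1}$ by $a_{ij}$, are given by finitely many matrices over $\Bbbk(y)$. They satisfy
$$DU_{ij}=U_{ij}D-\sum_l\Gamma_{lj}U_{il},\qquad\operatorname{ev}\circ\,U_{ij}=\alpha_{ij}\operatorname{ev}. \tag{4.5}$$
These identities hold for the components at most $p$. There $\operatorname{ev}$ is the substitution $y=x^q$, $a=\alpha$, and it extends to vectors with coordinates in $\overline{\mathbb F}_p((y))$.

Let $f_i$ act on the component at $p$ as $\sum_j\overline e_j(y)U_{ij}$, and define $\Psi_p$ by the same formula as $\Psi$. The entries of $\Psi_p$ have orders bounded below, and the limit of $\Psi_p$ is $\Psi$. From (4.5) and Lemma 2.1 we get
$$D\Psi_p=\Psi_pD,\qquad\operatorname{ev}(f_iX)=w(x^q)\,\overline F_i\,\operatorname{ev}(X). \tag{4.6}$$

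Now set
$$t=\lfloor(m+\varepsilon)n/q\rfloor,\qquad T=\lfloor\theta t\rfloor.$$
By (4.1), $t\to\infty$ and $T=o(p)$. We look for a nonzero vector $v_p\in\mathcal E_p$ with polynomial coordinates such that
$$\deg v_p\le T,\qquad\operatorname{ord}\Psi_p(v_p)\ge t. \tag{4.7}$$
The number of unknown coefficients is
$$m\rho_\ell(T+1)\ge(m-1+2m\eta)\rho_\ell\,t.$$
The number of homogeneous linear conditions is at most
$$(m-1)\rho_{\ell+1}\bigl(t+O(1)\bigr)\le(m-1)(1+\eta)\rho_\ell\,t+O(1),$$
which is smaller. So $v_p$ exists. Let $\mathcal S\subset\mathcal E$ be the $D$-stable subspace attached to $(v_p)$ by Lemma 3.2.

**Step 4 [A linear relation on $\mathcal S$].** Let $w_0\in\Bbbk[y]$ be a common denominator for the matrices of $D$ on $\mathcal R_\ell$ and $\mathcal R_{\ell+1}$. Fix $j<\rho$ and write
$$(w_0D)^jv_p=(X_1,\dots,X_m),\qquad P_i=\operatorname{ev}(X_i).$$
The $X_i$ have polynomial coordinates of degree at most $T+O(1)$. The basis monomials evaluate to polynomials in $x$ of degree $O(q)$. Hence the $P_i$ are polynomials, and
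$$\deg P_i\le qT+O(q).$$
By (4.6) and (4.7), $\operatorname{ord}\Psi_p(X_1,\dots,X_m)\ge t-j$. Applying $\operatorname{ev}$ and dividing by $w(x^q)$, we find
$$\operatorname{ord}\,(\overline F_1P_i-\overline F_iP_1)\ge qt-O(q).$$

Consider the polynomial $Z=\sum_iA_iP_i$. It satisfies
$$\overline F_1Z=P_1\sum_iA_i\overline F_i+\sum_iA_i\,(\overline F_1P_i-\overline F_iP_1).$$
By (4.1), the first term on the right has order at least $qt$. Therefore $\operatorname{ord}Z\ge qt-O(q)$. On the other hand,
$$\deg Z\le n+qT+O(q)\le\Bigl(\frac1{m+\varepsilon}+\theta\Bigr)qt+O(q).$$
Since $t\to\infty$, inequality (4.4) forces $Z=0$.

The vectors $(w_0D)^jv_p$ span $\mathcal S_p$, and $\operatorname{ev}$ is linear over $\overline{\mathbb F}_p(y)$. It follows that $\sum_iA_i\operatorname{ev}(X_i)=0$ in $\mathbb K$ for every $X\in\mathcal S$. As $\mathcal S$ is $D$-stable, we even have
$$\sum_iA_i\,\tau(X_i)=0\qquad(X\in\mathcal S).$$
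The $A_i$ are not all zero, and $\tau$ is injective on $\mathcal R$. So the determinant of any $m$ vectors of $\mathcal S\subset\mathcal R^m$ vanishes. Consequently there are $\kappa_1,\dots,\kappa_m\in\mathcal R$, not all zero, such that
$$\sum_i\kappa_iX_i=0\qquad\text{for all }X\in\mathcal S\otimes\Bbbk((y)). \tag{4.8}$$

**Step 5 [The map $\Psi$ is not injective on $\mathcal S\otimes\Bbbk((y))$].** Let $\sigma=\dim\mathcal S$. Choose $\sigma$ coordinates for which the projection $\mathcal S\to\Bbbk(y)^\sigma$ is bijective, and let $S$ be the matrix of its inverse. Then $v_p=S_pv_p^*$, where $v_p^*$ consists of these $\sigma$ coordinates of $v_p$.

Suppose that $\Psi S$ is injective. Then it has a nonzero minor of size $\sigma$, and the corresponding minor of $\Psi_pS_p$ has bounded order. All entries of $\Psi_pS_p$ have orders bounded below. By Cramer's rule and (4.7),
$$\operatorname{ord}v_p^*\ge t-O(1)>T,$$
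where we used $\theta<1$. But the coordinates of $v_p^*$ are polynomials of degree at most $T$. Thus $v_p^*=0$ and $v_p=0$, which is false.

**Step 6 [Conclusion].** By Step 5, there is a nonzero $X\in\mathcal S\otimes\Bbbk((y))\subset\widehat{\mathcal R}^m$ with
$$f_1X_i=f_iX_1\qquad(1\le i\le m).$$
The $e_j$ are linearly independent over $\Bbbk(y)$. Hence a sum $\sum_jb_je_j$ with $b_j\in\mathcal R$ vanishes in $\widehat{\mathcal R}$ only if all the $b_j$ vanish. In particular $f_1\ne0$, because the first row of $\alpha=\operatorname{ev}(a)$ is nonzero. By (4.3), it follows that $X_1\ne0$.

Multiplying (4.8) by $f_1$ gives $X_1\sum_i\kappa_if_i=0$. By (4.3) again, $\sum_i\kappa_if_i=0$, that is,
$$\sum_i\kappa_i\,a_{ij}=0\quad\text{in }\mathcal R\qquad(1\le j\le r).$$
So the matrix $a$ has rank less than $m$ over $\operatorname{Frac}\mathcal R$. Applying $\operatorname{ev}$ to its minors, we get $\operatorname{rank}\alpha<m$. This contradicts (4.2), and Theorem 1.1 is proved. ∎

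## 5. Application to Hankel determinants

Let $f$ be a non-rational power series over a field. By [Ha16, Theorem 2.1], it has a unique Hankel continued fraction, given by $f=f^{(0)}$ and
$$f^{(j)}=\frac{v_jx^{k_j}}{1+u_{j+1}(x)x-x^{k_j+2}f^{(j+1)}},$$
where $v_j$ is a nonzero constant and $\deg u_{j+1}\le k_j$. The same theorem states that the indices of the nonzero Hankel determinants are $s_j=k_0+\cdots+k_{j-1}+j$.

Let $P_j/Q_j$ be the convergents, starting with $P_0/Q_0=0/1$. The three-term recurrence shows that $\deg P_j\le s_j$ and $\deg Q_j\le s_j$. It also shows that
$$Q_jf-P_j=x^{k_{j-1}+2}f^{(j)}\,(Q_{j-1}f-P_{j-1})\qquad(j\ge1).$$
By induction,
$$\operatorname{ord}\,(Q_jf-P_j)=2s_j+k_j=s_j+s_{j+1}-1. \tag{5.1}$$

*Proof of Theorem 1.2.* Let $C$ be given by Theorem 1.1 for the pair $(1,F)$ and for $\varepsilon/2$. Enlarge it so that $C\ge2/\varepsilon$. Take $f=\overline F$ and choose $j$ with $s_j<n\le s_{j+1}$. The nonzero form $x^{n-s_j}(Q_jf-P_j)$ has coefficients of degree at most $n$. By (5.1) and (1.3),
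$$n+s_{j+1}-1\le(2+\varepsilon/2)n.$$
Hence $n\le s_{j+1}\le(1+\varepsilon)n$, and we take $h=s_{j+1}$. ∎

*Proof of Corollary 1.3.* (i) Let $C$ be given by Theorem 1.2 for $\varepsilon=1$, and let $p\ge C^2$. Given $n\ge1$, let $q$ be the least power of $p$ with $n\le pq/C$. The integer $n'=\max(n,Cq)$ satisfies (1.2). We have either $q=1$ or $n>q/C$, and in both cases $n'\le C^2n$. Theorem 1.2 gives a suitable index $h\in[n',2n']$, so we can take $C_1=2C^2$. With $n=s_j+1$ this yields $s_{j+1}\le C_1(s_j+1)$, and the bound on $\mu(\overline F)$ follows from (1.1).

(ii) Let $C$ be given by Theorem 1.1 for $(1,F)$ and $\varepsilon/2$, with $C\ge2/\varepsilon$. Suppose that $s_j\ge1$ and $s_{j+1}>(1+\varepsilon)s_j$. By (5.1) and (1.3), the integer $n=s_j$ does not satisfy (1.2) for any $q$. Therefore $q/C<s_j<Cq$ for some power $q$ of $p$.

Two such indices have ratio greater than $1+\varepsilon$. So each interval $(q/C,Cq)$ contains at most $1+2\log C/\log(1+\varepsilon)$ of them. If $s_j\le X$ then $q<CX$, which leaves $O(1+\log X/\log p)$ values of $q$. ∎

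*Proof of Proposition 1.4.* The series $F$ is the diagonal of $1/(1-x_1-\cdots-x_d)$. By Legendre's formula, the exponent of $p$ in its $n$-th coefficient $c_n$ is
$$\sum_{i\ge1}\bigl(\lfloor dn/p^i\rfloor-d\lfloor n/p^i\rfloor\bigr).$$
Every term is nonnegative. For $q/d\le n<q$, the term with $p^i=q$ is positive, so $p$ divides $c_n$. For $n=q$, all terms vanish because $d<p$, so $p$ does not divide $c_q$. Thus $\overline F$ has infinitely many nonzero coefficients and arbitrarily long blocks of zero coefficients. It is therefore not rational.

If $q/d+1\le h\le(q+1)/2$, the last row $(c_{h-1},\dots,c_{2h-2})$ of the Hankel matrix of size $h$ vanishes modulo $p$. ∎

*Example 5.1.* Let $F\in\mathbb Q[[x]]$ be algebraic and not rational. Since $\mathbb Q(x,F)\subset\mathbb Q((x))$, its minimal polynomial is absolutely irreducible, and so it stays irreducible modulo every large prime. Hence $\overline F$ is not rational, and Theorem 1.2 and Corollary 1.3 hold for all large $p$ without further hypothesis. This applies in every degree, for instance to the Fuss–Catalan series defined by $F=1+xF^d$ with $d\ge2$.

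*Example 5.2.* Let $F=\sum_{n\ge0}\frac{(3n)!}{n!^3}x^n$, let $p$ be large and let $q$ be a power of $p$. By Proposition 1.4, the Hankel determinants vanish modulo $p$ on the whole interval $[q/3+1,(q+1)/2]$. By Theorem 1.2, they vanish on no interval $[n,(1+\varepsilon)n]$ with $Cq\le n\le pq/C$. Replacing $F(x)$ by $F(x^b)$ moves the exceptional approximations to degree about $bq/3$. So degrees on both sides of each power of $p$ must be excluded, and the constant $C$ must depend on the series.
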